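# Statistical analysis of multi-task regression with few observations per task

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the estimation of an $r$-dimensional subspace of $\mathbb R^d$ that contains the coefficient vectors of $T$ linear regressions, each with $m$ observations and Gaussian covariates. Exact recovery from noiseless data requires $T(m-r)\ge r(d-r)$. We show that a polynomial-time estimator succeeds when $T(m-r)\ge Crd$, provided $d\ge r\log^4(er)$. In particular, $r+1$ observations per task are enough. For noise levels $\sigma\le1$, we show that the minimax squared error is of order $rd\sigma^2/\{T(m-r+r\sigma)\}$ under a mild sample size condition. The estimator is based on a Gaussian quasi likelihood in which the task coefficients are represented by their second moment.

## 1. Introduction

A shared low-dimensional representation allows many small regressions to borrow strength from one another. The linear version of this model is a standard benchmark in multi-task and federated learning [7, 8, 19]. In signal processing it is known as low-rank column-wise sensing [13, 17]. There are $mT$ observations and $rT+r(d-r)$ unknowns. Two basic questions have remained open. Can an efficient algorithm recover the subspace with as few observations as this count allows? What is the best accuracy when the noise is small?

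Most existing theory concerns two methods. Moment estimators [9, 12, 19] need few observations per task, and [14] obtains optimal rates for them when the noise level is of order one. Their error does not vanish with the noise, and neither do the error bounds for the convex programs of [3, 17].

Least squares methods estimate the subspace and the task coefficients jointly. The analysis of [8] requires $m$ of order $d$. The alternating algorithms of [7, 18] require, up to logarithms, $m$ of order at least $r^2$ and $mT$ of order at least $dr^2$. For noiseless data, [22] improves on [13] and reaches accuracy $\epsilon$ with $mT$ of order $(d+T)r\{r+\log(1/\epsilon)\}$ and $m$ of order $\max(r,\log T,\log d)\log(1/\epsilon)$. None of these results applies when $m$ is close to $r$.

The task coefficients are incidental parameters, and we treat them as Bai and Li [1] treat the factors of a large factor model. They regard the factors as fixed constants but use a Gaussian quasi likelihood that involves only the sample second moment of the factors. We use the corresponding likelihood with a working noise level that is lowered as the estimate improves. This brings the error down to order $(m-r)/r$ with $O\{rd/(m-r)\}$ tasks when $m\le 2r$. At that distance a local method converges on a single batch of data. The same Gaussian calculation gives the least favorable direction for a matching lower bound.

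To our knowledge, this is the first efficient recovery guarantee at the order of the parameter count, and the first determination of the minimax rate in its joint dependence on $m-r$ and $\sigma$.

Section 2 states the model. Section 3 makes some reductions, and Section 4 discusses identification. The estimator and its properties are in Section 5. Section 6 compares it with other methods, Section 7 discusses computation, and Section 8 concludes. Proofs are in the Appendix.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms, and $|Y|_k=(E\|Y\|^k)^{1/k}$. Set
$$j=m-r,\qquad \ell=\log(er),\qquad \bar d=d+\lceil r\ell^4\rceil .$$
A failure probability $\alpha\in(0,1)$ is fixed. The positive constants $c,C$ may change between appearances and depend only on $\alpha$ and on $\kappa$ below.

## 2. Multi-task regression models

For $t=1,\dots,T$, we observe $X_t\in\mathbb R^{m\times d}$ and
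$$y_t=X_t\beta_t+\sigma e_t,\qquad \beta_t=Bf_t, \tag{2.1}$$
where $B$ is $d\times r$ with orthonormal columns. The target is $P=BB'$.

**Assumption A.** The $f_t$ are nonrandom, $\|f_t\|\le1$, and the eigenvalues of $T^{-1}\sum_tf_tf_t'$ lie in $[1/(\kappa r),\kappa/r]$.

**Assumption B.** All entries of the $X_t$ and $e_t$ are independent $N(0,1)$.

**Assumption C.** $m>r$ and $0\le\sigma\le1$. The numbers $r,\kappa,\sigma$ are known.

Assumption A is the usual condition of bounded incoherence and condition number. An upper bound may be substituted for $\sigma$ in the algorithm and in its guarantee.

Let $U$ be $d\times r$ with orthonormal columns, and put $\operatorname{dist}(U)=\|UU'-P\|$. For a working noise level $s>0$, let $G_t=X_tU$ and
$$\ln L(U)=-\frac12\sum_t\{\ln|\Sigma_t|+y_t'\Sigma_t^{-1}y_t\},\qquad \Sigma_t=r^{-1}G_tG_t'+s^2I_m .$$
This would be the log likelihood if the $f_t$ were $N(0,I_r/r)$ and $\sigma=s$. Neither condition is assumed. Define
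$$b_t=r^{-1}G_t'\Sigma_t^{-1}y_t,\qquad a_t=y_t-G_tb_t=s^2\Sigma_t^{-1}y_t . \tag{2.2}$$
Here $b_t$ is the projection formula for factor scores in [1, Section 6]. The gradient satisfies
$$s^2\,\partial\ln L/\partial U=\sum_tX_t'a_tb_t'-s^2r^{-1}\sum_tX_t'\Sigma_t^{-1}G_t .$$
After multiplication by $I-UU'$, the second sum has mean zero, and we omit it. For the first, we shall prove that
$$E\sum_t(I-UU')X_t'a_tb_t'=\lambda\,(I-UU')B\Big(\sum_tf_tf_t'\Big)B'U, \tag{2.3}$$
where $\lambda$ depends only on $m,r,s$. Thus the incidental parameters affect the mean score only through their second moment.

## 3. Reductions and choice of batches

If $m>2r$, split each task into $\lfloor m/(2r)\rfloor$ tasks of size $2r$. Assumption A is preserved, and the new value of $T(j+r\sigma)$ is at least one quarter of the old value.

Next, append $\bar d-d$ independent Gaussian columns to each $X_t$. At the end, delete the added rows of the estimate and orthonormalize. If the error is at most $1/2$, this at most doubles it. Hence, in constructing the estimator and proving upper bounds, we may assume
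$$1\le j\le r,\qquad d\ge r\ell^4 . \tag{3.1}$$

Each step of the estimator uses its own batch of tasks. Given numbers $n_k$ with sum at most $T$, assign each task independently to batch $k$ with probability $n_k/T$, and to at most one batch. We call $n_k$ the size of the batch.

A batch of size $n$ is *regular* if it has at most $2n$ members and its matrix $\sum f_tf_t'$ has eigenvalues in $[n/(2\kappa r),2\kappa n/r]$. For $n\ge d$, the matrix Chernoff inequality (F1) and (3.1) give
$$\Pr(\text{the batch is not regular})\le 2re^{-cn/r}+n^{-1}\le Cd/n . \tag{3.2}$$
Given the assignment, different batches contain independent data.

## 4. Identification conditions

Almost every $r$-dimensional subspace is the column space of $(I_r,\Theta')'$ for a unique $(d-r)\times r$ matrix $\Theta$. Write $\beta_t=(I_r,\Theta')'w_t$. The parameter count then has the following familiar consequence.

**Proposition 4.1.** *Let $\sigma=0$, $m\ge r$ and $T(m-r)<r(d-r)$. For almost every design and almost every $(\Theta,w_1,\dots,w_T)$, there are arbitrarily close parameter values with a different subspace and the same observations.*

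The same count, with $r+1$ entries per column, governs identification in matrix completion [15]. The difficulty is to attain it with an efficient algorithm.

## 5. Properties of the likelihood estimator

The estimator combines three procedures. We describe each under (3.1).

**Starting value.** Add independent $N(0,I_m)$ noise to $y_t$ to obtain $\tilde y_t$. Let $U$ contain the leading $r$ eigenvectors of $\sum_tx_tx_t'$, where $x_t=X_t'\tilde y_t/\|\tilde y_t\|$. This is a normalized version of the moment estimators cited above.

**Proposition 5.1.** *On a regular batch of size $n\ge d$, $E\operatorname{dist}(U)\le C\sqrt{d/n}$.*

**Scoring step.** Given $U$, $s$ and a batch of size $n$, put $p=j+rs$. Let $U^+$ be an orthonormal basis for the columns of
$$U+\frac{r}{4\kappa pn}\sum_t(I-UU')X_t'a_tb_t' . \tag{5.1}$$

**Proposition 5.2.** *Let $U$ be fixed, $\operatorname{dist}(U)\le s\le1/14$ and $\sigma\le14s$. On a regular batch of size $n\ge d$,*
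$$\operatorname{dist}(U^+)\le(1-2\gamma)\operatorname{dist}(U)+W,\qquad EW^2\le \frac{Cdrs^2}{n(j+rs)},$$
*where $\gamma=1/(300\kappa^2)$.*

The quantity $j+rs$ is the effective number of residual degrees of freedom in a task. It exceeds $j$ because directions in which $G_t$ is nearly singular also carry information about the subspace.

For $0<\theta\le1/14$, define
$$s(\theta)=\min\{\max(\theta,\sigma),1/14\},\qquad q(\theta)=\frac{dr\,s(\theta)^2}{\theta^2\{j+rs(\theta)\}} .$$
A *run* from $\theta_0$ to $\theta_*$ takes one scoring step for each $k\ge0$ such that $\theta_k=\theta_0(1-\gamma)^k>\theta_*$. Step $k$ uses the working level $s(\theta_k)$ and a fresh batch of size
$$n_k=C_1\sqrt{q(\theta_k)}\sum_i\sqrt{q(\theta_i)}, \tag{5.2}$$
where the sum is over the steps of the run and $C_1$ is a large constant.

**Local iteration.** Let $\rho=c_*j/r$, where $c_*\le1/14$ is a small constant, and let $\tau=j/(8\sqrt r)$. Given $U$, choose an orthonormal complement $V$ and put $Z_t=X_tV$. Within one batch, retain the tasks for which
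$$s_{\min}(G_t)\ge\tau,\qquad \tau^2\|G_t^{\dagger}\|_F^2\le j, \tag{5.3}$$
where $G_t^\dagger$ is the pseudoinverse.

For $\|\Theta\|\le2\rho$, let $\hat w_t$ minimize $\|(G_t+Z_t\Theta)w-y_t\|$ over $\|w\|\le1$. Write
$$z_t=(G_t+Z_t\Theta)\hat w_t-y_t,\qquad u_t=z_t/\|z_t\|,$$
with $u_t=0$ if $z_t=0$. Summing over retained tasks, set $F=\sum\|z_t\|$ and $g=\sum Z_t'u_t\hat w_t'$. Starting at $\Theta=0$, iterate
$$\Theta\leftarrow\Pi\Big(\Theta-\frac{F}{2\|g\|_F^2}\,g\Big). \tag{5.4}$$
Here $\Pi$ truncates singular values at $2\rho$, and $\Theta$ is left unchanged if $g=0$. After $k$ iterations, take the iterate $\hat\Theta$ with the smallest $F$, and let $U_k$ be an orthonormal basis for $U+V\hat\Theta$. The step size is of Polyak's type [16]. Unsquared losses are used in a similar way for low-rank recovery in [4].

**Proposition 5.3.** *Let $U$ be fixed with $\operatorname{dist}(U)\le\rho$. On a regular batch of size $n\ge Cdr/j$, with probability at least $1-\alpha/10$,*
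$$\operatorname{dist}(U_k)\le C\big(r^{3/2}\sigma+r^2e^{-ck/r^3}\big)\quad\text{for every }k .$$

We now state the main results for the original model, without (3.1). For noiseless data, the estimator consists of the starting value, a run from $1/14$ to $\rho$, and the local iteration.

**Theorem 5.1.** *Under Assumptions A–C with $\sigma=0$, suppose that*
$$T(m-r)\ge Cr\bar d .$$
*With probability at least $1-\alpha$, the estimate $\hat P_k$ after $k$ local iterations satisfies $\|\hat P_k-P\|\le Cr^2e^{-ck/r^3}$ for every $k$.*

The sample size does not depend on the desired accuracy. Since $X_tB$ has full column rank almost surely, least squares on the estimated subspace also recovers every $\beta_t$ in the limit. By Proposition 4.1, the condition is necessary up to a constant when $d\ge\max(2r,r\ell^4)$.

For noisy data we finish with a run of scoring steps. Its schedule is given in Appendix D.

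**Theorem 5.2.** *Under Assumptions A–C with $\sigma>0$, suppose that $T(m-r+r\sigma)\ge Cr\bar d\,\ell^2$. With probability at least $1-\alpha$,*
$$\|\hat P-P\|^2\le \frac{Cr\bar d\,\sigma^2}{T(m-r+r\sigma)} .$$
*The factor $\ell^2$ in the condition can be omitted if $\sigma\ge\min(j/r,1/2)$.*

**Theorem 5.3.** *There are absolute constants $c,C>0$ with the following property. Let $m>r$, $0<\sigma\le1$, $\kappa\ge100$, $d\ge2r$ and $T\ge Cr$. For every estimated rank-$r$ projector $\hat P$, there are parameters satisfying Assumption A for which*
$$\Pr\left[\|\hat P-P\|^2\ge c\min\Big\{1,\frac{rd\,\sigma^2}{T(m-r+r\sigma)}\Big\}\right]\ge c .$$

## 6. Comparison with the moment and least squares methods

When $\bar d\asymp d$, Theorems 5.2 and 5.3 give the following rates under their conditions.

| Regime | Minimax squared error |
|---|---|
| $m\ge2r$ | $rd\sigma^2/(mT)$ |
| $m<2r$ and $\sigma\le(m-r)/r$ | $rd\sigma^2/\{(m-r)T\}$ |
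| $m<2r$ and $\sigma\ge(m-r)/r$ | $d\sigma/T$ |

The first is the rate available when the $f_t$ are observed; compare the lower bounds in [18, 19]. At $\sigma=1$ the formula agrees with the rate in [14]. The last two rows show the cost of not knowing the $f_t$, which can be a factor of order $r$. In the last row, the squared error is proportional to $\sigma$ rather than $\sigma^2$.

The quasi likelihood matters most when $m-r$ is small. Proposition 5.1 alone would require order $dr^2/j^2$ tasks to reach the radius $\rho$. The scoring steps require order $dr/j$. Ordinary least squares is a poor substitute for (2.2) here, since $E\|G_t^\dagger\|_F^2=\infty$ when $m=r+1$.

## 7. Computational issues

A scoring step solves one $r\times r$ linear system per task and orthonormalizes one matrix. The runs have $O(\ell+\log T)$ steps in total, with $T$ counted after splitting.

A local iteration solves one least squares problem over a Euclidean ball per task and computes one singular value decomposition. Accuracy $\epsilon$ in Theorem 5.1 takes $O\{r^3\log(er/\epsilon)\}$ iterations. Theorem 5.2 needs at most $O\{r^3\log(er/\sigma)\}$. We treat these standard subproblems as solved exactly, and have not tried to optimize the exponent of $r$.

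## 8. Conclusion

Representing the task coefficients by a second moment leads to efficient recovery at the order of the parameter count, for every $m>r$. It also identifies the minimax dependence on the noise level.

Some limitations remain. The proofs use isotropic Gaussian covariates, and the constants depend on $\kappa$. There is a logarithmic gap when $d<r\ell^4$, and Theorem 5.2 has a factor $\ell^2$ in its sample size condition for small noise. We do not determine the minimax rate below that sample size or for $m\le r$.

## Appendix A: Preliminary results

We use Gaussian concentration, the standard norm bounds for Gaussian matrices, and the Davis–Kahan theorem, all of which are in [23]. We also use the following results.

**(F1)** [20] Consider a sum of independent positive semidefinite $r\times r$ matrices, each of norm at most one. If its mean has eigenvalues in $[\mu_-,\mu_+]$, then its eigenvalues lie in $[\mu_-/2,2\mu_+]$ except with probability $2re^{-\mu_-/8}$.

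**(F2)** [21, Theorem I] For independent matrices $Y_t$ with both dimensions at most $r$,
$$\Big|\sum(Y_t-EY_t)\Big|_2\le C\sqrt{\ell\,\mathsf v}+C\ell\,\big|\max_t\|Y_t\|\big|_2,$$
where $\mathsf v=\max(\|\sum EY_tY_t'\|,\|\sum EY_t'Y_t\|)$. With at most $2n$ summands, the norm of the maximum is at most $C\max_t|Y_t|_{2\log(en)}$.

**(F3)** [23, Sections 11.1 and 8.6] Let $Z$ be a standard Gaussian matrix and $\phi$ a seminorm with $\phi(x)\le\|x\|$. The process $\phi(Zx)-E\phi(Zx)$ has sub-Gaussian increments of order $\|x-x'\|$ (Schechtman). Suppose a centered process on a symmetric set vanishes at zero and has sub-Gaussian increments dominated by those of a linear Gaussian process. Then its expected absolute supremum is at most a constant times that of the Gaussian process (Talagrand).

**(F4)** [5; 11, Proposition A.3] If $G$ is $m\times r$ standard Gaussian with $m\ge r\ge2$, then
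$$\Pr\{s_{\min}(G)\le x\}\le\{ex\sqrt m/(j+1)\}^{j+1}.$$

**Lemma A.1.** *Let $G$ be $m\times r$ standard Gaussian with $j\ge1$, and let $0<s\le1$. Put $R=(G'G/r+s^2I)^{-1}$ and $h=s^2\operatorname{tr}R$. Then, for $k\ge1$,*
$$|h|_2\le rs,\qquad |h|_k\le C(rs+\sqrt k),\qquad E(j+h)\ge(j+rs)/7 .$$

*Proof.* Differentiation in the entries of $G$ gives
$$\langle G,GR\rangle=r(r-h),\qquad s^2\operatorname{div}(GR)=h(j-1+h)+s^4\operatorname{tr}R^2,$$
and $s^2\langle\nabla h,GR\rangle=-2\vartheta$, where $\vartheta=s^4\operatorname{tr}R^2-s^6\operatorname{tr}R^3\in[0,h]$. Gaussian integration by parts applied to $h^kGR$ yields
$$E\,h^k\{h^2+(j-1+rs^2)h+s^4\operatorname{tr}R^2\}=r^2s^2Eh^k+2kE\,h^{k-1}\vartheta .$$
Hence $Eh^{k+2}\le(r^2s^2+2k)Eh^k$ for integers $k\ge0$. This proves the first two claims.

The third is immediate if $rs\le j$. Otherwise $rs>1$ and $Eh^4\le5(rs)^4$. The identity at $k=0$ gives $Eh^2+(j+rs^2)Eh\ge r^2s^2$. So either $Eh\ge rs/4$, or $Eh^2\ge r^2s^2/2$. In the latter case Hölder's inequality gives $Eh\ge(Eh^2)^{3/2}/(Eh^4)^{1/2}\ge rs/7$. ∎

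## Appendix B: Proofs of Propositions 5.1 and 5.2

**Proof of Proposition 5.1.** Put $\nu_t^2=\|\beta_t\|^2+\sigma^2+1\in[1,3]$. Conditioning on $\tilde y_t$ gives
$$x_t=\|\tilde y_t\|\beta_t/\nu_t^2+(I-\beta_t\beta_t'/\nu_t^2)^{1/2}g_t,$$
where $g_t$ is standard Gaussian and independent of $\tilde y_t$. Thus $S=\sum(x_tx_t'-I)$ has mean $(m-1)\sum\beta_t\beta_t'/\nu_t^2$. This mean has range $\operatorname{col}(B)$, and its nonzero eigenvalues lie in $[cn,Cn]$.

Let $\bar x_t=B'x_t$. Then $|\bar x_t|_k\le C\sqrt{kr}$, and $|v'\bar x_t|_4\le C(1+\sqrt r|v'f_t|)$ for unit $v$. By (F2) and (3.1),
$$E\|B'(S-ES)B\|\le C\{\sqrt{\ell rn}+\ell r\log(en)\}\le C\sqrt{dn}.$$
In particular, $E\|\sum\bar x_t\bar x_t'\|\le Cn$.

The components of $x_t$ orthogonal to $B$ are standard Gaussian and independent of $\bar x_t$. The other blocks of $S$ therefore also have expected norm at most $C\sqrt{dn}$. The Davis–Kahan theorem completes the proof. ∎

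**Proof of Proposition 5.2.** Let $V$ be an orthonormal complement of $U$. For one task, drop the subscript and write
$$w=U'\beta,\quad v=V'\beta,\quad Z=XV,\quad \xi=Zv+\sigma e,\quad \nu^2=\|v\|^2+\sigma^2 .$$
Then $y=Gw+\xi$, the pair $(Z,\xi)$ is independent of $G$, and $\nu\le15s$. Set $A=s^2\Sigma^{-1}$ and $K=r^{-1}G'\Sigma^{-1}$, so that $a=Ay$ and $b=Ky$. With $R,h$ as in Lemma A.1,
$$\operatorname{tr}A=j+h,\quad KG=I-s^2R,\quad G'A^2G\preceq rs^4R,\quad \|K\|_F\le s^{-1}. \tag{B.1}$$
Conditioning on $(G,\xi)$ gives
$$Z'ab'=\zeta\,vb'+(I-vv'/\nu^2)^{1/2}\|a\|\,\tilde g\,b',\qquad \zeta=\xi'a/\nu^2, \tag{B.2}$$
where $\tilde g$ is an independent standard Gaussian vector. Ratios with denominator $\nu$ are set to zero if $\nu=0$.

*The mean.* Averaging over $\xi$ gives
$$E(Z'ab'\mid G)=v\{(j+h)KGw+KAGw\}'.$$
By rotational invariance of $G$, we obtain $EZ'ab'=\lambda vw'$ with
$$\lambda=r^{-1}E\{(j+h)(r-h)+\operatorname{tr}(KAG)\}.$$
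This proves (2.3). Since $0\le\operatorname{tr}(KAG)\le h$, Lemma A.1 gives
$$p/14\le p/7-ps\le\lambda\le2p . \tag{B.3}$$

*Moments.* The eigenvectors of $R$ may be taken to be Haar distributed and independent of its eigenvalues. Given the eigenvalues, the $L^k$ norm of $s^2w'Rw$ is therefore at most $Ckh/r$. Also $|j+h|_k\le Cp\sqrt k$. Using (B.1) and conditional Gaussian moments, for $k\ge2$,
$$|a|_k\le Ck^{3/4}s\sqrt p,\qquad |b|_k\le C\sqrt k,\qquad |\nu\zeta|_k\le Ck^{3/2}(s\sqrt p+\nu p). \tag{B.4}$$

The law of $K\xi$ is rotationally invariant. The component of $KGw$ along $w$ has length at most $\|w\|$. Its orthogonal component has length at most one and a law invariant under rotations fixing $w$. Thus, for unit $x$,
$$|x'b|_4\le C(|x'w|+r^{-1/2}).$$
By regularity of the batch and Cauchy–Schwarz, any nonnegative random variables $\chi_t$ satisfy
$$\Big\|\sum E\chi_tb_tb_t'\Big\|\le C(n/r)\max_t|\chi_t|_2 . \tag{B.5}$$

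*The second term of (B.2).* Put $\Gamma=\sum\|a_t\|^2b_tb_t'$. By (B.4), (B.5) and (F2),
$$E\|\Gamma\|\le Cs^2p\{n/r+\sqrt{\ell n/r}+\ell\log^3(en)\}\le Cs^2pn/r,$$
because $n\ge r\ell^4$.

Given all $(G_t,\xi_t)$, the sum of the second terms is Gaussian. Its covariance is dominated by that of $H\Gamma^{1/2}$, where $H$ is $(d-r)\times r$ standard Gaussian. By Jensen's inequality, its expected squared norm is at most $Cd\,E\|\Gamma\|\le Cds^2pn/r$.

*The first term of (B.2).* The $v_t$ lie in a subspace of dimension at most $r$, and $\|\sum v_tv_t'\|\le Cs^2n/r$. For $Y_t=\zeta_tv_tb_t'$, (B.4), (B.5) and $p\le2r$ give
$$\Big\|\sum EY_tY_t'\Big\|\le C\Big\|\sum(s^2p/\nu_t^2+p^2)v_tv_t'\Big\|\le Cs^2pn,$$
$$\Big\|\sum EY_t'Y_t\Big\|\le Cs^2p^2n/r\le Cs^2pn,\qquad |Y_t|_k\le Ck^2sp .$$
By (F2), the centered sum has expected squared norm at most
$$C\{\ell s^2pn+\ell^2s^2p^2\log^4(en)\}\le Cds^2pn/r .$$

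*The update.* It follows that (5.1) equals
$$\tilde U=U+(I-UU')BQB'U+\mathcal E,\qquad E\|\mathcal E\|^2\le Cdrs^2/(np),$$
where $Q=\lambda r(4\kappa pn)^{-1}\sum f_tf_t'$. By (B.3), $Q$ has eigenvalues in $[1/(112\kappa^2),1]$. Now
$$(I-P)\tilde U=(I-P)U\,(I-U'BQB'U)+(I-P)\mathcal E .$$
Since $U'BB'U\succeq\frac34I$, we have $\|I-U'BQB'U\|\le1-2\gamma$. Finally, $\tilde U-U$ is orthogonal to $U$, so $\tilde U'\tilde U\succeq I$. Orthonormalization therefore cannot increase $\|(I-P)\tilde U\|$. Take $W=\|\mathcal E\|$. ∎

## Appendix C: Proof of Proposition 5.3

Put $\Theta^*=V'B(U'B)^{-1}$ and $w_t=U'\beta_t$. Then
$$y_t=(G_t+Z_t\Theta^*)w_t+\sigma e_t,\qquad \|\Theta^*\|\le2\rho,\qquad\|w_t\|\le1 .$$
Each of the finitely many probability bounds below is arranged to fail with probability at most $\alpha/100$.

**Step 1: The retained tasks.** By (F4), $s_{\min}(G_t)\ge\tau$ with probability at least $3/4$. For $r=1$ this follows directly from the $\chi^2_2$ distribution.

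Apply Lemma A.1 with $s=j/(8r)$. With probability at least $3/4$, we have $h\le j/4$. When $s_{\min}(G_t)\ge\tau$, we also have $\tau^2\|G_t^\dagger\|_F^2\le2h$. Thus tasks are retained independently with a common probability of at least $1/2$.

By (F1), we may assume that $M=\sum w_tw_t'$, summed over retained tasks, has eigenvalues in $[cn/r,Cn/r]$. Condition on the $G_t$. All sums below are over retained tasks.

For a $(d-r)\times r$ matrix $D$, define $N(D)=\sum\|Dw_t\|$. The identity $D=\sum(Dw_t)(M^{-1}w_t)'$ gives
$$\|D\|_F\le\|D\|_*\le C(r/n)N(D). \tag{C.1}$$

**Step 2: Uniform bounds for linear terms.** Let $Q_t=I-G_tG_t^\dagger$, a projector of rank $j$. Take $\phi_t(x)=\|Q_tx\|$ or $\phi_t(x)=\tau\|G_t^\dagger x\|$. Both seminorms are bounded by $\|x\|$.

By (F3) and independence, the process
$$D\mapsto\sum\{\phi_t(Z_tDw_t)-E\phi_t(Z_tDw_t)\}$$
has sub-Gaussian increments dominated, up to a constant, by those of $\langle H,D\rangle$. Here $H=\sum g_tw_t'$ with independent standard Gaussian $g_t$. Since $E\|H\|\le C\sqrt{dn/r}$, (F3) and (C.1) bound its expected absolute supremum over $N(D)\le1$ by $C\sqrt{dr/n}$.

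The mean of the first seminorm is at least $\sqrt{2j/\pi}\,\|Dw_t\|$. That of the second is at most $\sqrt j\,\|Dw_t\|$. For $n\ge Cdr/j$, Markov's inequality therefore gives, simultaneously for all $D$,
$$\sum\|Q_tZ_tDw_t\|\ge\tfrac12\sqrt j\,N(D),\qquad \sum\tau\|G_t^\dagger Z_tDw_t\|\le2\sqrt j\,N(D). \tag{C.2}$$
We may also assume that $\omega:=\sigma\sum\|e_t\|\le Cn\sigma\sqrt r$.

**Step 3: Uniform bounds on subsets.** We claim that, simultaneously for all $D$ and all sets $S$ of $k\ge1$ tasks,
$$\sum_{t\in S}\|Z_tD\|\le C\big(\sqrt{kd}\,\|D\|_F+k\sqrt{L_k}\,\|D\|\big),\qquad L_k=r+\log(2en/k). \tag{C.3}$$

Fix $S$ and points $x_t,\tilde x_t$ from $1/4$-nets of the unit spheres of $\mathbb R^m$ and $\mathbb R^r$. Consider the supremum of $\sum_{S}x_t'Z_tD\tilde x_t$ over all $D$ for which the expression in parentheses in (C.3) is at most one. Its mean is at most one, because $E\|\sum_SZ_t'x_t\tilde x_t'\|_F\le\sqrt{kd}$. As a function of the $Z_t$, it is Lipschitz with constant $(kL_k)^{-1/2}$.

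There are at most $\exp(7kL_k)$ choices of $S$ and net points. Gaussian concentration and a union bound over these choices and over $k$ prove (C.3), since the nets determine each spectral norm within a factor of two.

As $d\le n$, a consequence is
$$\sum_{t\in S}\|Z_tD\|\le C\sqrt{|S|nr}\,\|D\|_F . \tag{C.4}$$

**Step 4: Exceptional tasks.** Let $\varepsilon=1/200$ and $\Lambda=(\varepsilon\tau/\rho)^2/r=\varepsilon^2/(64c_*^2)$. Choosing $c_*$ small makes $\Lambda$ as large as needed. For $\|\Theta\|\le2\rho$, put $D=\Theta-\Theta^*$ and
$$S_0=\{t:\|Z_t\Theta^*\|>\varepsilon\tau\},\qquad S_D=\{t:\|Z_tD\|>\varepsilon\tau\}.$$
We show that, for every such $\Theta$,
$$\sum_{t\in S_0\cup S_D}\|Z_tD\|\le\varepsilon\sqrt j\,N(D). \tag{C.5}$$

The matrix $\Theta^*$ is fixed and has rank at most $r$. The Gaussian norm bound and Markov's inequality give $|S_0|\le Cne^{-c\Lambda r}$. By (C.1) and (C.4), any set of this size contributes at most $Cr^{3/2}e^{-c\Lambda r}N(D)$. This is at most $\varepsilon N(D)/2$ for large $\Lambda$.

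Now let $k=|S_D|\ge1$ and $\mathcal S=\sum_{S_D}\|Z_tD\|\ge k\varepsilon\tau$. Recall that $\|D\|\le4\rho$. If the second term on the right of (C.3) exceeds $k\varepsilon\tau/2$, then $L_k\ge c\Lambda r$. In that case $k\le Cne^{-c\Lambda r}$, and the preceding bound applies.

Otherwise $\mathcal S\le C\sqrt{kd}\,\|D\|_F$. Combining this with $k\le\mathcal S/(\varepsilon\tau)$ gives
$$\mathcal S\le\frac{Cd\|D\|_F^2}{\varepsilon\tau}\le\frac{Cd\|D\|_*}{\sqrt{\Lambda r}}\le C\sqrt{j/\Lambda}\,N(D).$$
The last step uses (C.1) and $dr/n\le j\le r$. This proves (C.5).

**Step 5: The direction of descent.** Fix $\Theta$, and write $N=N(D)$ and $\Delta_t=\hat w_t-w_t$. The residual is
$$z_t=(G_t+Z_t\Theta)\Delta_t+Z_tDw_t-\sigma e_t . \tag{C.6}$$
Outside $S_0\cup S_D$ we have $\|Z_t\Theta\|\le2\varepsilon\tau$. Multiplying (C.6) by $\tau G_t^\dagger$ gives, for these tasks,
$$\tau\|\Delta_t\|\le2\{\|z_t\|+\tau\|G_t^\dagger Z_tDw_t\|+\sigma\|e_t\|\}.$$
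By (C.2), the sum $\Phi$ of $\tau\|\Delta_t\|$ over these tasks satisfies
$$\Phi\le2F+4\sqrt j\,N+2\omega .$$
Next multiply (C.6) by $Q_t$. Using (C.2), and (C.5) for the exceptional tasks, we get
$$\tfrac12\sqrt j\,N\le F+2\varepsilon\Phi+\omega+\varepsilon\sqrt j\,N .$$
Together these imply
$$\sqrt j\,N\le3(F+\omega). \tag{C.7}$$

Since $w_t$ is feasible, optimality of $\hat w_t$ gives $u_t'(G_t+Z_t\Theta)\Delta_t\le0$. Hence (C.6) implies $u_t'Z_tDw_t\ge\|z_t\|-\sigma\|e_t\|$. Also $\|\Delta_t\|\le2$ for every task. Therefore
$$\langle g,D\rangle=\sum u_t'Z_tD(w_t+\Delta_t)\ge F-\omega-\varepsilon\Phi-2\varepsilon\sqrt j\,N\ge0.9F-1.1\omega . \tag{C.8}$$

**Step 6: Convergence.** Suppose $F>3\omega$. Then (C.8) gives $\langle g,D\rangle\ge F/2$. By (C.1) and (C.7), $F\ge c(n/r)\|D\|_F$. By (C.4) and duality, $\|g\|_F\le Cn\sqrt r$.

The map $\Pi$ is the Frobenius projection onto a convex set containing $\Theta^*$. Thus the next error $D^+$ satisfies
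$$\|D^+\|_F^2\le\|D\|_F^2-\frac{F^2}{4\|g\|_F^2}\le(1-c/r^3)\|D\|_F^2 .$$
So either some iterate has $F\le3\omega$, or all of the first $k$ steps contract.

Feasibility of $w_t$ and (C.4) give $F\le Cn\sqrt r\,\|D\|_F+\omega$, and initially $\|D\|_F\le\sqrt r$. In both cases,
$$F(\hat\Theta)\le3\omega+Cnre^{-ck/r^3}.$$
Apply (C.7) and (C.1), and note that $\operatorname{dist}(U_k)\le\|\hat\Theta-\Theta^*\|$. ∎

## Appendix D: Proofs of Theorems 5.1 and 5.2

Make the reductions of Section 3. By Proposition 5.1 and (3.2), a batch of size $Cd$ gives $\operatorname{dist}(U)\le1/14$ except with probability $\alpha/10$.

Consider a run. We have $q(\theta)\ge d/2$, so all its batches have size at least $d$. Suppose $\operatorname{dist}(U)\le\theta_k$ before step $k$. By Proposition 5.2, the error after the step is at most $\theta_{k+1}$, unless the batch is irregular or $W>\gamma\theta_k$. These events have total probability at most $Cq(\theta_k)/n_k$.

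By (5.2), $\sum_kq(\theta_k)/n_k=1/C_1$. For large $C_1$, the run therefore reaches its target except with probability $\alpha/10$. Its total batch size is
$$C_1\Big\{\sum_k\sqrt{q(\theta_k)}\Big\}^2 . \tag{D.1}$$

Put $\sigma_0=\min(\sigma,1/14)$. If $\theta\ge\sigma_0$, then
$$q(\theta)=\frac{dr}{j+r\theta}\le\min(d/\theta,\ dr/j). \tag{D.2}$$
If $\sigma\le\rho$, summing a geometric series shows that a run from $1/14$ to $\rho$ has total size at most $Cd/\rho\le Cdr/j$. Proposition 5.3 needs one more batch of this order. This proves Theorem 5.1.

For Theorem 5.2, set
$$\theta_*^2=\frac{C_2dr\sigma^2}{T(j+r\sigma)},$$
where $C_2$ is large. Taking the constant in the sample size condition larger still ensures that $\theta_*\le\sigma_0$. For steps with $\theta_*<\theta_k\le\sigma_0$, the values $q(\theta_k)$ increase geometrically. Their contribution to the sum in (D.1) is at most
$$C\sqrt{q(\theta_*)}\le C\sqrt{T/C_2}.$$

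If $\sigma\ge\rho$, use one run from $1/14$ to $\theta_*$. By (D.2), its remaining steps contribute at most
$$C\sqrt{d/\sigma_0}\le C\sqrt{dr/(j+r\sigma)}.$$
The total size is at most $T$ when $C_2$ is large and $T(j+r\sigma)\ge Cdr$. This covers the last assertion of the theorem.

If $\sigma<\rho$, then $j+r\sigma\le2j$. First run from $1/14$ to $\rho$. Proposition 5.3, with $k$ of order $r^3\log(er/\sigma)$, then gives an estimate with error at most $C_3r^{3/2}\sigma$. Use whichever of the two estimates has the smaller error bound, and run from $\min(\rho,C_3r^{3/2}\sigma)$ to $\theta_*$.

Only $O(\ell)$ steps of this last run have $\theta_k>\sigma$. By (D.2), they contribute at most $C\ell\sqrt{dr/j}$ to the sum in (D.1). The total size is again at most $T$ under the stated condition. Adding the failure probabilities completes the proof. ∎

## Appendix E: Proofs of Proposition 4.1 and Theorem 5.3

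Write $B_\Theta=(I_r,\Theta')'$ and $G_t=X_tB_\Theta$.

**Proof of Proposition 4.1.** The map $(\Theta,w_1,\dots,w_T)\mapsto(G_tw_t)_{t\le T}$ is polynomial. Its domain has dimension $r(d-r)+rT>mT$. Its Jacobian has constant, maximal rank on an open set of full measure, where the fibers are therefore manifolds of positive dimension.

For almost every design and almost every $\Theta$, all $G_t$ have full column rank. Then $\Theta$ and $y_t$ determine $w_t$, so $\Theta$ cannot be locally constant on such a fiber. ∎

**Proof of Theorem 5.3.** We use the integration by parts behind the van Trees inequality [10], with a compensating movement of the incid参 parameters. All constants here are absolute.

Let $\pi_0(x)=\cos^2(\pi x/2)$ on $[-1,1]$. Put $p=j+r\sigma$ and
$$\delta^2=\min\{c_1/d,\ r\sigma^2/(Tp)\},$$
where $c_1$ is chosen below. Draw all entries of $\Theta/\delta$ and of $2\sqrt r\,w_t$ independently from $\pi_0$. Set $\beta_t=B_\Theta w_t$, and let $\varpi$ denote the density of $w_t$.

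Fix an entry $\Theta_{ab}$, and let $z_t$ be column $r+a$ of $X_t$. Put
$$\Sigma_t=G_tG_t'/r+\sigma^2I,\qquad k_t=r^{-1}G_t'\Sigma_t^{-1}z_t .$$
For the joint density $\mathsf p$ of $(\Theta,w,y)$ given the design, define
$$J=\frac1{\mathsf p}\Big\{\frac{\partial\mathsf p}{\partial\Theta_{ab}}-\sum_t\operatorname{div}_{w_t}(w_{tb}k_t\,\mathsf p)\Big\}.$$
The prior densities vanish at the boundaries of their supports. Hence every bounded estimator satisfies $E\{(\hat\Theta_{ab}-\Theta_{ab})J\}=1$.

Direct calculation shows that $J$ is the prior score of $\Theta_{ab}$ plus $\sum_tJ_t$, where
$$J_t=\sigma^{-1}w_{tb}\,e_t'(z_t-G_tk_t)-k_{tb}-w_{tb}\,k_t'\nabla\log\varpi(w_t).$$
Given $\Theta$ and the design, the $J_t$ are independent and centered. Since the coordinates of $w_t$ are independent,
$$E(J_t^2\mid\Theta,X)\le C\Big\{\frac{\|z_t-G_tk_t\|^2}{r\sigma^2}+\|k_t\|^2\Big\}=\frac Cr\,z_t'\Sigma_t^{-1}z_t .$$

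Given $\Theta$, Gaussian regression gives $z_t=G_tv+\tilde z_t$. Here $v$ is column $a$ of $(I+\Theta'\Theta)^{-1}\Theta'$, so $\|v\|\le1$. The vector $\tilde z_t$ is centered, independent of $G_t$, and has covariance at most $I$.

The rows of $G_t$ have covariance $I+\Theta'\Theta\succeq I$. Thus $G_tG_t'$ dominates the corresponding matrix for a standard Gaussian design, and Lemma A.1 gives $E\operatorname{tr}\Sigma_t^{-1}\le p/\sigma^2$. Also $G_t'\Sigma_t^{-1}G_t\preceq rI$. It follows that
$$Ez_t'\Sigma_t^{-1}z_t\le r+p/\sigma^2\le2p/\sigma^2 .$$
Consequently,
$$EJ^2\le \pi^2/\delta^2+CTp/(r\sigma^2)\le C/\delta^2 .$$
By Cauchy–Schwarz and summation over entries, $E\|\hat\Theta-\Theta\|_F^2\ge c\,r(d-r)\delta^2$. If $\hat\Theta$ has entries in $[-\delta,\delta]$, the loss never exceeds $4r(d-r)\delta^2$. So there is $c_0>0$, not depending on $c_1$, such that
$$\Pr\{\|\hat\Theta-\Theta\|_F^2\ge c_0\,rd\,\delta^2\}\ge2c_0 . \tag{E.1}$$

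We have $E\|\Theta\|\le C\delta\sqrt d$ and $\|w_t\|\le1/2$. The variance of $\pi_0$ is $1/3-2/\pi^2>0.13$. Choose $c_1$ small and $T/r$ larger than a suitable constant. By Markov's inequality and sub-Gaussian covariance concentration [23, Section 4.6], with probability at least $1-c_0$ both $\|\Theta\|\le1$ and Assumption A hold with $\kappa=100$.

Finally, let $P_\Theta$ project onto $\operatorname{col}(B_\Theta)$. If $\|\Theta\|,\|\tilde\Theta\|\le1$, the identity
$$\Theta-\tilde\Theta=(-\tilde\Theta,\ I)(P_\Theta-P_{\tilde\Theta})B_\Theta$$
gives $\|\Theta-\tilde\Theta\|_F\le2\|P_\Theta-P_{\tilde\Theta}\|_F$.

Given $\hat P$, choose $\hat\Theta$ to minimize $\|P_{\hat\Theta}-\hat P\|_F$ among matrices with entries in $[-\delta,\delta]$ and norm at most one. When $\|\Theta\|\le1$,
$$\|\hat\Theta-\Theta\|_F^2\le16\|\hat P-P_\Theta\|_F^2\le32r\|\hat P-P_\Theta\|^2 .$$
By (E.1), with probability at least $c_0$ the parameters satisfy Assumption A and $\|\hat P-P\|^2\ge c_0d\delta^2/32$. The same probability bound therefore holds for some fixed admissible parameters. ∎
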